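\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{Notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Adele}{\mathsf{A}}
\newcommand{\Closure}{\mathsf{C}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[A Short Proof of the Local-Global Criterion on $\PP^1$]
{A Short Proof of the Local-Global Criterion for Dynamics on $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a rational self-map of $\PP^1$ of degree at least two over
a number field or a one-dimensional function field. Silverman and
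Voloch showed that the adelic closure of a $\f$-orbit meets the adelic
points of a finite set only in points of the orbit. We deduce this
directly from the product formula and the existence of infinitely many
periodic points. The proof uses no Diophantine approximation,
primitive divisors, or heights, and it needs no separate treatment of
isotrivial or inseparable maps.
\end{abstract}

\maketitle

\section*{Introduction}

Hsia and Silverman~\cite{HS} asked whether the intersection of an
orbit with a subvariety can be detected adelically. Their question is
modeled on Scharaschkin's description~\cite{Sch} of the Brauer--Manin
obstruction for curves. Silverman and Voloch~\cite{SV} answered it
for~$\PP^1$ with the help of the dynamical Zsigmondy theorem of Ingram
and Silverman~\cite{IS}, which depends, through~\cite{Sil93}, on
Roth's theorem. In this note we give a short proof whose only global
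ingredient is the product formula.

We begin with the setting of~\cite{SV}.

\begin{Notation}
Let $K$ be a number field, let $S$ be a finite set of its places, and
let $\Adele_{K,S}$ be the ring of ad\`eles with the components in~$S$
omitted. Then
\[
  \PP^1(\Adele_{K,S})=\prod_{v\notin S}\PP^1(K_v),
\]
with the product topology, and $\PP^1(K)$ is embedded diagonally. For
a finite set $Z\subset\PP^1(K)$, the set $Z(\Adele_{K,S})$ consists of
the families $(\alpha_v)_{v\notin S}$ with every $\alpha_v\in Z$. The
point $\alpha_v$ may vary with~$v$. For $\f\in K(z)$ and
$P\in\PP^1(K)$, we put
\[
  \Orbit_\f(P)=\{\f^n(P):n\ge0\},
\]
and we denote the closure of this orbit in $\PP^1(\Adele_{K,S})$ by
$\Closure_S\bigl(\Orbit_\f(P)\bigr)$.
\end{Notation}

Here is the result that we reprove.

\begin{theorem}[Silverman--Voloch {\cite[Theorem~1]{SV}}]
\label{thm:nf}
Let $K$ be a number field and let $\f\in K(z)$ have degree at least
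two. For every finite set of places~$S$, every finite set
$Z\subset\PP^1(K)$, and every $P\in\PP^1(K)$,
\begin{equation}
  \label{eq:main}
  \Orbit_\f(P)\cap Z(K)
  =\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap Z(\Adele_{K,S}).
\end{equation}
\end{theorem}

If \eqref{eq:main} fails, then a sequence of distinct points $x_i$ of
the orbit converges to a point of~$Z$ at each place outside~$S$. We
thin out this sequence and take the minimal polynomial~$f$ of a
periodic point whose cycle stays away from all the limits. The
numbers $1/f(x_i)$ are then bounded everywhere, integral almost
everywhere, and convergent somewhere. The product formula forces them
to be eventually constant, which is absurd.

\begin{remark}
The closest earlier work, apart from~\cite{SV}, is that of
Towsley~\cite{Tow}. He uses Runge's method to show that, over a global
field, only finitely many points of an orbit are $S$-integral relative
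to a non-exceptional periodic point. This theorem can stand in for the
Zsigmondy theorem in~\cite{SV}, which gives the simplest route to
Theorem~\ref{thm:nf} that we know how to assemble from the literature.
That route avoids Roth's theorem, but it needs a tower of iterated
preimages, the pullback of integrality along the tower, a height
estimate, and Northcott's theorem. The last of these fails for
function fields with infinite constant field. We use none of the four.
For related results, see~\cite{BGHKST}, which obtains a positive
density of obstructing primes when at most one point of~$Z$ has
infinite orbit, and~\cite{AKNTVV}, which treats \'etale maps.
\end{remark}

\begin{remark}
Two ideas in our proof are borrowed. Trapping the reduced orbit in a
cycle that misses~$Z$ comes from~\cite{SV}. Applying the product
formula after choosing a polynomial that is small at no place of~$S$
is Runge's idea, as used in~\cite[\S3]{Tow}. The saving comes from
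choosing the sequence first and the cycle last, and from using
$v$-adic convergence where the earlier arguments use only congruences.
A cycle brings with it new bad primes, namely those at which it
meets~$Z$. Earlier arguments control these primes by a theorem on
integral points, but convergence makes them harmless.
\end{remark}

Section~\ref{sec:nf} contains the proof of Theorem~\ref{thm:nf}. In
Section~\ref{sec:ff} the same argument gives the function field
theorem of~\cite{SV}. Section~\ref{sec:comments} comments on the
hypotheses and gives a variant modulo primes.

\section{Adelic limits of orbits on $\PP^1$ over number fields}
\label{sec:nf}

We first fix conventions. For each place $v$ of~$K$, choose one
absolute value $|\cdot|_v$ on $\Kbar$ lying over~$v$. With suitable
exponents $n_v>0$, the product formula reads
\[
  \prod_v |y|_v^{n_v}=1\qquad\text{for all $y\in K^*$.}
\]
``Almost all'' means all but finitely many.

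For nonarchimedean~$v$, two points of $\PP^1(\Kbar)$ are
\emph{congruent modulo~$v$} if they have the same reduction. In
particular, $x,y\in\Kbar$ are congruent if $|x-y|_v<1$. Two distinct
points are incongruent for almost all~$v$. Also, $\f$ has good
reduction at almost all~$v$: writing $\f=[F,G]$ with coprime
forms~$F,G$, it suffices that their coefficients be $v$-integral and
their resultant be a $v$-unit. At such a place $\f$ commutes with
reduction, so it sends congruent points to congruent
points~\cite[Theorem~2.18]{ADS}.

\begin{definition}
A point $\gamma\in\PP^1(\Kbar)$ is \emph{periodic} if it is fixed by
$\f^n$ for some $n\ge1$. Its \emph{$K$-cycle} is the set of all
$K$-conjugates of the points of its orbit. The $K$-cycles are finite,
each is mapped onto itself by~$\f$, and they partition the set of
periodic points.
\end{definition}

The next lemma and its proof are classical; cf.~\cite[\S4.1]{ADS}. We
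include the argument to make clear that it applies to every map in
every characteristic.

\begin{lemma}
\label{lem:per}
A rational function $\f$ of degree at least two over an algebraically
closed field has infinitely many periodic points.
\end{lemma}

\begin{proof}
Suppose not. Replacing $\f$ by an iterate, we may assume that all
periodic points are fixed. Let $\ell$ be a large prime. Then $\f$ and
$\f^\ell$ have the same fixed points, and we compare their
multiplicities. In a coordinate centered at a fixed point, write
$\f(z)=\lambda z+\cdots$. If $\lambda\ne1$, then $\lambda^\ell\ne1$,
so both multiplicities are~$1$. If $\lambda=1$, then
$\f(z)=z+cz^m+\cdots$ with $c\ne0$ and $m\ge2$, and
$\f^\ell(z)=z+\ell cz^m+\cdots$, so both multiplicities are~$m$.
Counting fixed points with multiplicity gives
$(\deg\f)^\ell+1=\deg\f+1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:nf}$]
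The left side of \eqref{eq:main} is contained in the right side. Let
$\alpha=(\alpha_v)$ belong to the right side. If $\alpha$ is a point
of the orbit, then that point lies in~$Z$, as required. Assume that it
is not. Then every neighborhood of $\alpha$ contains infinitely many
points of the orbit. In particular, the orbit is infinite, and for
each nonarchimedean $v\notin S$,
\begin{equation}
  \label{eq:often}
  \f^n(P)\equiv\alpha_v\pmod v\qquad\text{for infinitely many $n$.}
\end{equation}

Since $K$ has countably many places, there are distinct points
$x_1,x_2,\ldots$ of the orbit, none equal to~$\infty$, that converge
to $\alpha_v$ at every $v\notin S$. For each $v\in S$ in turn, if some
subsequence converges $v$-adically to a point of~$\Kbar$, we pass to
that subsequence. Let $E$ be the finite set consisting of these
limits, the points of~$Z$, and~$\infty$. Then no point of
$\Kbar\setminus E$ is an accumulation point of $(x_i)$ at any place.

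By Lemma~\ref{lem:per}, some $K$-cycle $\Gamma$ is disjoint from~$E$.
Let $f\in K[z]$ be the minimal polynomial of a point of~$\Gamma$, so
that $f$ is a product of factors $z-\gamma$ with $\gamma\in\Gamma$. An
infinite orbit contains no periodic point, so we may define
\[
  y_i=\frac{1}{f(x_i)}\in K.
\]
This sequence has three properties.

\smallskip
(a) \emph{It is bounded at every place.} Indeed, no root of $f$ is an
accumulation point of~$(x_i)$.

\smallskip
(b) \emph{It converges at some place~$w$.} Any $w\notin S$ will do,
because $\alpha_w\in Z$ is not a pole of~$1/f$.

\smallskip
(c) \emph{At almost every place $v$, we have $|y_i|_v\le1$ for
all~$i$.} Let $v\notin S$ be a nonarchimedean place of good reduction
at which no point of $\Gamma$ is congruent to a point of~$Z$. Almost
all places are of this kind. If $|f(x_i)|_v<1$, then $x_i$ is
congruent to a point of~$\Gamma$. Since $\f(\Gamma)\subset\Gamma$, the
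same is true of every later point of the orbit. This
contradicts~\eqref{eq:often}.

\smallskip
Let $T$ be a finite set containing $w$, the archimedean places, and
the exceptions to~(c). Whenever $y_{i+1}\ne y_i$, the product formula
and~(c) give
\[
  1\le\prod_{v\in T}|y_{i+1}-y_i|_v^{n_v}.
\]
By (a) and~(b), the right side tends to $0$ as $i\to\infty$. Hence
$(y_i)$ is eventually constant. So the nonconstant polynomial $f$
takes one value at infinitely many distinct points, a contradiction.
\end{proof}

\section{Adelic limits of orbits on $\PP^1$ over function fields}
\label{sec:ff}

Now let $K$ be the function field of a smooth projective curve over an
algebraically closed field~$k$ of any characteristic. The places
of~$K$ are understood to be those trivial on~$k$, and the notation of
the introduction carries over.

\begin{theorem}[Silverman--Voloch {\cite[\S2]{SV}}]
\label{thm:ff}
Let $K/k$ be such a function field and let $\f\in K(z)$ have degree at
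least two. Then \eqref{eq:main} holds for every finite set of
places~$S$, every finite set $Z\subset\PP^1(K)$, and every
$P\in\PP^1(K)$.
\end{theorem}

The argument in~\cite{SV} has three cases. For non-isotrivial maps it
invokes a function field version of~\cite{IS}, based on Baker's
theorem on canonical heights~\cite{Bak}. Isotrivial maps are handled
in two further ways, according to whether they are purely inseparable.
Here the only new point is that $K$ may have uncountably many places.

\begin{proof}
The product formula holds with $|y|_v=e^{-\ord_v(y)}$ and $n_v=1$.
Lemma~\ref{lem:per} and the facts about reduction in
Section~\ref{sec:nf} apply as they stand. A minimal polynomial may now
have repeated roots, but we never assumed otherwise. Thus if $K$ has
countably many places, the proof of Theorem~\ref{thm:nf} needs no
change.

In general, fix a place $w\notin S$. Let $V$ consist of $w$, the
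places of~$S$, the places of bad reduction, and the places at which
some periodic point outside $Z$ is congruent to a point of~$Z$. There
are only countably many periodic points, so $V$ is countable. We can
therefore choose the distinct points $x_i$ so that they converge to
$\alpha_v$ at every $v\in V\setminus S$. Pass to a subsequence and
define $E$, $\Gamma$, $f$, and $y_i$ as before.

Then (a) holds at the places of~$V$, and (b) holds at~$w$. The proof
of~(c) uses only~\eqref{eq:often}, and not the convergence of~$(x_i)$,
so it remains valid. The finitely many places that it excludes all lie
in~$V$, so (a) holds outside $V$ as well. The product formula now
gives the same contradiction.
\end{proof}

\section{Comments and Complements}
\label{sec:comments}

\begin{remark}
The assumption $\deg\f\ge2$ enters only through Lemma~\ref{lem:per}.
It cannot simply be dropped, since \eqref{eq:main} can fail for
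$\f(z)=z+1$; see~\cite[\S3]{SV}. On the other hand, the points of $Z$
need not be rational. If $Z$ is any finite closed subscheme
of~$\PP^1_K$, then embedding $K_v$ in the $v$-adic completion of
$\Kbar$ gives $Z(K_v)\subset Z(\Kbar)$, and the proofs go through with
the finite set $Z(\Kbar)$ in place of~$Z$.
\end{remark}

\begin{remark}
The number field argument of~\cite{SV} works with congruences modulo
primes, so it yields somewhat more than Theorem~\ref{thm:nf}, namely
the proposition below. Our method recovers this too, if we let $f$
vanish one step before the cycle. Strictly preperiodic points play a
similar role in Euclid-type constructions of primes;
see~\cite{Gra}.
\end{remark}

\begin{proposition}
In the setting of Theorem~$\ref{thm:nf}$, suppose that $P$ has
infinite orbit. Then there are infinitely many nonarchimedean
places~$v$ such that only finitely many points of $\Orbit_\f(P)$ are
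congruent modulo~$v$ to a point of~$Z$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a finite set $S$, containing the
archimedean places and the places of bad reduction, such that for each
$v\notin S$ the statement~\eqref{eq:often} holds with some
$\alpha_v\in Z$. Start with the sequence of all points of the orbit
other than~$\infty$. Thin it out at the places of $S$ as in
Section~\ref{sec:nf}, obtaining $(x_i)$ and a finite set~$E$.

Choose a $K$-cycle $\Gamma$ that contains no point of $\f(E)$ and no
critical value of~$\f$. The set $\Gamma'=\f^{-1}(\Gamma)$ is disjoint
from~$E$, contains~$\Gamma$, and has $\deg\f$ times as many elements.
Let $f$ be the minimal polynomial of a point of
$\Gamma'\setminus\Gamma$. All its roots lie in
$\Gamma'\setminus\Gamma$ and have finite orbit, so we may put
$y_i=1/f(x_i)$. Property~(c) follows as before, with $\Gamma'$ in
place of~$\Gamma$, and (a) holds at the places of~$S$.

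Let $v\notin S$. The $v$-adic chordal metric on $\PP^1(\Kbar)$ is an
ultrametric, and a map with good reduction does not increase
distances~\cite[\S2.1 and Theorem~2.17]{ADS}. Let $\gamma$ be a root
of~$f$ and let $\delta>0$ be its distance from~$\Gamma$. If one point
of the orbit is at distance less than $\delta$ from~$\gamma$, then all
later points are at distance less than $\delta$ from~$\Gamma$, and
hence at distance at least $\delta$ from~$\gamma$. So $\gamma$ is not
an accumulation point of~$(x_i)$, and (a) holds at~$v$ too.

By (a) and~(c), there is an integer $N\ge1$ such that the $Ny_i$ are
algebraic integers of $K$ with uniformly bounded complex conjugates.
Thus the $y_i$ take only finitely many values. This is impossible,
because the $x_i$ are distinct and $f$ is nonconstant.
\end{proof}

\end{document}
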